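\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{euscript}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newcommand{\topic}[1]{\par\medskip\noindent\refstepcounter{subsection}{\bf (\arabic{section}\alph{subsection}) #1.}\ }

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{example}[theorem]{Example}

\newcommand{\bC}{\mathbb C}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\scrA}{\EuScript A}
\newcommand{\scrB}{\EuScript B}
\newcommand{\scrC}{\EuScript C}
\newcommand{\scrD}{\EuScript D}
\newcommand{\scrF}{\EuScript F}
\newcommand{\scrO}{\EuScript O}
\newcommand{\scrS}{\EuScript S}
\newcommand{\bfL}{\mathbf L}
\newcommand{\bfV}{\mathbf V}
\newcommand{\bfS}{\mathbf\Sigma}
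\newcommand{\frg}{\mathfrak g}
\newcommand{\iso}{\cong}
\renewcommand{\hom}{\mathit{hom}}
\newcommand{\Hom}{\mathit{Hom}}
\newcommand{\End}{\mathit{End}}
\newcommand{\Ext}{\mathit{Ext}}
\newcommand{\Tw}{\mathit{Tw}}
\newcommand{\HF}{\mathit{HF}}
\newcommand{\CF}{\mathit{CF}}
\newcommand{\SH}{\mathit{SH}}
\newcommand{\Cone}{\mathit{Cone}}
\newcommand{\Def}{\mathit{Def}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\Lim}{\mathrm{Lim}}

\title[A criterion for dilating actions]{A necessary and sufficient condition for lifting dilating $\bC^*$-actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Seidel lifts dilating $\bC^*$-actions from the fibre of a Lefschetz fibration to the total space. We replace its hypothesis by an infinitesimal condition on the vanishing cycles, and prove that this condition is also necessary if the conclusion is to hold for all fibrations with those vanishing cycles. For two-dimensional fibres, it holds exactly when the vanishing cycles can be made disjoint, and the equivariance assumption in Seidel's theorem cannot be removed.
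\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

There are two theories of dilating symmetries of Fukaya categories. The infinitesimal one starts with a class in symplectic cohomology, called a dilation \cite{seidel-solomon}. Dilations pass from the fibre of a Lefschetz fibration to the total space \cite[Section 7]{seidel-solomon}, and so do their $S^1$-equivariant generalizations \cite{li}. They restrict the possible Lagrangian spheres, but the homological conclusions in \cite{disjoinable, li} need additional control over the Hamiltonian slope at which the class appears. The other theory \cite{pl} uses $\bC^*$-actions, and its conclusions are more precise. Its main theorem \cite[Theorem 1.12]{pl} says: if the fibre $F$ admits a dilating $\bC^*$-action, for which the vanishing cycles can be made equivariant, then the total space $E$ admits a dilating $\bC^*$-action. The passage from infinitesimal symmetries to actions is not made there, and it is pointed out that a given symmetry need not integrate \cite[Section 4b]{pl}.

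We determine the optimal hypothesis for that theorem. First, an infinitesimal symmetry is enough, even if it does not integrate, because it can be traded for one that does. The resulting action scales the top degree Floer cohomology with some weight $d>0$. One can take $d = 1$, as in \cite{pl}, if the eigenvalues of the symmetry are algebraic integers, which is the case for any dilation defined over $\bZ$. Secondly, there is a converse: for large $N$, the $N$-fold cyclic branched cover of $E$ has an action of weight $d$ only if the vanishing cycles in $F$ have one. Thirdly, when $F$ is a surface, the condition can be decided completely. As a consequence, Lagrangian homology spheres are homologically essential in the total space of any Lefschetz fibration of dimension $\geq 6$ whose fibre has a dilation in characteristic zero, with no assumption on slopes.

Several ingredients have precedents. Our normal form for infinitesimal symmetries is an $A_\infty$ version of the Poincar\'e--Dulac argument. The case where the eigenvalues equal the cohomological degrees is the formality criterion in \cite{abouzaid-smith}, attributed there to Seidel, and the idea of turning symmetries into gradings goes back to rational homotopy theory \cite{sullivan} (for a recent use of infinitesimal gradings in the monotone context, see \cite{kim}). The double cover and its algebraic model come from \cite{book, suspending, pl}. Our argument for surfaces is guided by the case of two curves meeting once, whose Fukaya category is not formal \cite{lekili-perutz} and is mirror to a nodal cubic.

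Two limitations should be stated. The threshold for $N$ in the converse is not effective. Also, a dilation on $E$ alone is shown to give an action on the category of equivariant branes, but we do not show that it gives an equivariant embedding into twisted complexes over a directed category, or the homological consequences. For those, we need a symmetry on the fibre or on the double cover.

The paper is arranged as follows:
\begin{itemize}\itemsep0.5em
\item Section \ref{sec:results} states the results, derives the topological application, and gives examples.
\item Section \ref{sec:algebra} contains two algebraic constructions. One produces gradings from Hochschild cocycles. The other recovers cocycles on a category from cocycles on its directed subcategories.
\item Section \ref{sec:fukaya} applies them to Fukaya categories, proving the lifting theorem and its converse.
\item Section \ref{sec:surfaces} deals with two-dimensional fibres.
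\end{itemize}

\section{Weights of actions}\label{sec:results}

\topic{Definitions} We keep the framework of \cite{pl}, except that the weight of an action is allowed to vary.

\begin{setup}\label{th:setup}
All symplectic manifolds $M$ are exact, compact with corners, and have trivialized canonical bundle. When speaking of symplectic cohomology, we shrink them to Liouville domains. A brane is a closed connected exact Lagrangian submanifold with a grading and a Spin structure. The Fukaya category $\scrF(M)$ has coefficients in $\bC$.
\end{setup}

A naive $\bC^*$-action on a strictly unital $A_\infty$-category is a second $\bZ$-grading of the morphism spaces, called the weight, which is preserved by all operations and is zero on the units. A $\bC^*$-action on $\scrF(M)$ consists of a directed $A_\infty$-category $\scrC$ with a naive action, and a cohomologically full and faithful functor $\scrF(M) \rightarrow \Tw(\scrC)$. It assigns to each brane a class $\Def^0_L \in H^1(L;\bC)$. That class vanishes if and only if the image of $L$ is quasi-isomorphic to an equivariant twisted complex \cite[Lemma 3.2 and Theorem 3.4]{pl}. After choosing such a complex, we call $L$ equivariant. The Floer cohomology of two equivariant branes is graded by weight, and $L_0 \cdot_q L_1 \in \bZ[q,q^{-1}]$ is its Euler characteristic, with weight $k$ counted by $q^k$.

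\begin{definition}
(i) Let $w(M)$ be the set of integers $d>0$ such that $\scrF(M)$ has a $\bC^*$-action for which $\HF^{\dim L}(L,L)$ has weight $d$ whenever $\Def^0_L = 0$.

(ii) For a collection $\bfL$ of branes, let $w(\bfL)$ be the set of integers $d>0$ such that the full subcategory with objects $\bfL$ is quasi-isomorphic to one with a naive action, for which $\HF^{\dim L}(L,L)$ has weight $d$ for all $L \in \bfL$.
\end{definition}

Thus, $M$ admits a dilating $\bC^*$-action in the sense of \cite{pl} if and only if $1 \in w(M)$. If an action of weight $d$ on $\scrF(M)$ has $\Def^0_L = 0$ for all $L \in \bfL$, then $d \in w(\bfL)$. In particular,
\begin{equation}\label{eq:restrict}
w(M) \subset w(\bfL) \quad \text{if $H^1(L;\bC) = 0$ for all $L \in \bfL$.}
\end{equation}

\topic{Infinitesimal symmetries} By an infinitesimal symmetry of an $A_\infty$-category, we mean a degree one Hochschild cocycle $\phi$ with constant term $\phi^0 = 0$. Its linear term induces a derivation $\Phi$ of the cohomological category, and the eigenvalues of $\Phi$ will be called the eigenvalues of $\phi$. For a collection of branes, we say that $\phi$ has weight $d$ if $\Phi$ is multiplication by $d$ on each $\HF^{\dim L}(L,L)$.

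A quasi-dilation is a class $b \in \SH^1(M;\bC)$ such that $\Delta(hb) = h$ for some invertible $h \in \SH^0(M;\bC)$, where $\Delta$ is the BV operator. A dilation is the special case $h = 1$.

\begin{theorem}\label{th:integrate}
Let $\bfL$ be a collection of branes in $M$, possibly infinite.

(i) One has $d \in w(\bfL)$ if and only if $\bfL$ has an infinitesimal symmetry of weight $d$ whose eigenvalues are algebraic integers.

(ii) If $\bfL$ is finite, then $w(\bfL) \neq \emptyset$ if and only if $\bfL$ has an infinitesimal symmetry of weight $1$.

(iii) Suppose that $M$ has a quasi-dilation $b$ whose image in $H^1(L;\bC)$ vanishes for all $L \in \bfL$. Then $w(\bfL) \neq \emptyset$. If $d>0$ is an integer such that $d \cdot b$ comes from $\SH^1(M;\bZ)$, then $d \in w(\bfL)$.
\end{theorem}

One cannot always take $d = 1$ in (iii). The cotangent bundle of $\bC P^3$ has a dilation \cite{seidel-solomon}, but any action on the ring $H^*(\bC P^3)$ has top weight divisible by $3$.

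\topic{Lefschetz fibrations} The lifting theorem takes the following form.

\begin{setup}\label{th:lefschetz}
Let $E \rightarrow D$ be an exact Lefschetz fibration over a disc, with $\dim E = 2n \geq 4$ and fibre $F$, both as in Setup \ref{th:setup}. Let $\bfV = (V^1,\dots,V^m)$ be a basis of vanishing cycles, graded and equipped with their bounding Spin structures. Let $E_N$ be the $N$-fold cyclic cover of $E$ branched along a fibre. It is a Lefschetz fibration with fibre $F$, and has a basis of vanishing cycles consisting of $N$ copies of $\bfV$. The two lifts of each Lefschetz thimble to $E_2$ form a Lagrangian sphere. We denote these matching spheres by $\bfS = (\Sigma^1,\dots,\Sigma^m)$.
\end{setup}

For matrices over $\bZ[q,q^{-1}]$, a superscript $*$ will denote the transpose with $q$ replaced by $q^{-1}$.

\begin{theorem}\label{th:lift}
One has $w(\bfV) \subset w(\bfS) \subset w(E)$.

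More precisely, given an action of weight $d$ on $\bfS$, let $A_q$ be the upper triangular matrix with diagonal entries $1$, and entries $\Sigma^i \cdot_q \Sigma^j$ for $i<j$ (these equal $V^i \cdot_q V^j$ if the action is induced by one on $\bfV$). For the resulting action on $\scrF(E)$, each equivariant brane $L$ has a class $l_q \in \bZ[q,q^{-1}]^m$, which at $q = 1$ becomes $[L] \in H_n(E,F) \iso \bZ^m$. These classes satisfy
\begin{equation}\label{eq:q-formulae}
L_0 \cdot_q L_1 = l_{0,q}^*\, A_q\, l_{1,q}, \qquad \big(A_q - (-1)^n q^d A_q^*\big)\, l_q = 0.
\end{equation}
\end{theorem}

The hypothesis of \cite[Theorem 1.12]{pl} implies that $1 \in w(\bfV)$. From that assumption, $1 \in w(E)$ and \eqref{eq:q-formulae} are obtained in \cite[Theorem 1.17 and Remark 4.14]{pl}. By Theorem \ref{th:integrate}, our hypothesis $w(\bfS) \neq \emptyset$ holds in each of the following situations: $\bfV$ has an infinitesimal symmetry of weight $1$; $F$ has a quasi-dilation and $n \geq 3$; or $E_2$ has a quasi-dilation. If the quasi-dilation is defined over $\bZ$, then $E$ admits a dilating $\bC^*$-action in the original sense.

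\begin{corollary}\label{th:homology}
Suppose that $d \in w(\bfS)$. Let $L_1,\dots,L_r \subset E$ be Spin Lagrangian rational homology spheres which are pairwise disjoinable by Lagrangian isotopies. Then their classes in $H_n(E;\bQ)$ are linearly independent. If one of them is divisible by $k$ in $H_n(E)/(\text{torsion})$, then $k$ divides $d$; and if $k$ is even, $2k$ divides $d$. In particular, the classes are primitive if $d \leq 2$.
\end{corollary}

\begin{proof}
We follow \cite[Corollary 1.18]{pl}, adding the second equation in \eqref{eq:q-formulae} to get the factor of $2$. For even $n$, everything follows from $L_i \cdot L_j = \pm 2\delta_{ij}$. Let $n$ be odd. The $L_i$ can be made into equivariant branes, and $L_i \cdot_q L_j = \delta_{ij}(1-q^d)$. An integral relation $\sum_i c_i [L_i] = 0$ makes $\sum_i c_i l_{i,q}$ divisible by $1-q$. Pairing that vector with itself shows that $(1-q)^2$ divides $\sum_i c_i^2 (1-q^d)$, so all $c_i$ vanish.

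If the class of $L$ is divisible by $k$, write $l_q = ky + (1-q)x_q$ with $y \in \bZ^m$. Let $A$, $A'$ be the value and derivative of $A_q$ at $q = 1$. By \eqref{eq:q-formulae}, $Ay = -A^*y$. Differentiating $l_q^*A_q l_q = 1-q^d$ at $q = 1$ gives
\[
-d = k^2\, y^* A' y + k\,(x_1^* A y - y^* A x_1) = k^2\, y^*A'y + 2k\, x_1^* A y. \qedhere
\]
\end{proof}

\topic{The converse} Repeating the members of a collection does not change its set of weights. Hence, $w(\bfV) \subset w(E_N)$ for all $N$.

\begin{theorem}\label{th:converse}
There is an $N_0$ such that $w(E_N) = w(\bfV)$ for all $N \geq N_0$. If $w(\bfV) = \emptyset$, those $E_N$ also have no quasi-dilation.
\end{theorem}

Together, the three theorems give the following criterion.

\begin{corollary}
For $\bfV$ as in Setup \ref{th:lefschetz}, the following are equivalent:

(a) Every Lefschetz fibration with fibre $F$, and with a basis of vanishing cycles taken from $\bfV$ (repetitions allowed), has a total space which admits a dilating $\bC^*$-action.

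(b) Infinitely many $E_N$ admit a dilating $\bC^*$-action.

(c) $\bfV$ has an infinitesimal symmetry of weight $1$ whose eigenvalues are algebraic integers.
\end{corollary}

In the lowest dimension, the criterion is topological.

\begin{theorem}\label{th:surfaces}
Let $n = 2$. If all the geometric intersection numbers of the curves $V^i$ vanish, then $w(\bfV)$ contains every $d>0$. Otherwise, $w(\bfV)$ is empty.
\end{theorem}

This is also the only dimension in which the assumption $\Def^0_{V^k} = 0$ in \cite[Theorem 1.12]{pl} is not automatic. It cannot be omitted:

\begin{corollary}\label{th:counterexample}
There are Lefschetz fibrations with $n = 2$ whose fibre, a sphere with four holes, admits a dilating $\bC^*$-action, while the total space admits no action of any positive weight.
\end{corollary}

\topic{Examples} The first example shows that weights $d>1$ are needed for Lefschetz fibrations as well.

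\begin{example}
Let $F$ be the double bubble plumbing $W_1$ of \cite{smith-wemyss}, and $\bfV$ its two core three-spheres. By \cite[Theorem 1.1 and Section 2.3]{smith-wemyss}, their $A_\infty$-category is described by the two-cycle quiver, with arrows $e,f$ and potential $(ef)^2$. In any minimal model, $\mu^3(e,f,e)$ is a nonzero multiple of the Poincar\'e dual of $f$. For an action of weight $d$, this forces $d = 2(\mathrm{wt}(e) + \mathrm{wt}(f))$. Conversely, the potential is homogeneous for any choice of $\mathrm{wt}(e)$ and $\mathrm{wt}(f)$. Hence, $w(\bfV)$ is the set of positive even integers, and the same holds for $w(E_N)$ if $N$ is large. These $E_N$ have no dilating action in the sense of \cite{pl}. Nevertheless, \eqref{eq:restrict} and Corollary \ref{th:homology} show that in any Lefschetz fibration with fibre $E_N$, Spin Lagrangian rational homology five-spheres have primitive homology classes.
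\end{example}

\begin{example}
Let $E$ be the ball, fibered by a Morsification of $x^2+y^3$. The two vanishing cycles meet once, so $w(\bfV) = \emptyset$. On the other hand, $E_2$ is the $(A_2)$ Milnor fibre, so $1 \in w(\bfS)$ by \cite[Example 1.13]{pl}. For an individual fibration, the hypothesis on $\bfS$ is therefore strictly weaker than that on $\bfV$.
\end{example}

\section{Homological algebra}\label{sec:algebra}

\topic{From cocycles to gradings} We regard Hochschild cochains as coderivations of the bar construction, so that the cocycle equation is $[\mu,\phi] = 0$. A cochain is normalized if it vanishes whenever one input is a strict unit.

\begin{lemma}\label{th:normal-form}
Let $\scrB$ be a proper $A_\infty$-category with an infinitesimal symmetry $\phi$. Let $\Gamma \subset \bC$ be a subgroup containing its eigenvalues, and $r: \Gamma \rightarrow \bZ$ a homomorphism. Then $\scrB$ is quasi-isomorphic to a minimal $A_\infty$-category with the same objects and a naive $\bC^*$-action, in which the generalized $\lambda$-eigenspaces of $\Phi$ have weight $r(\lambda)$.
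\end{lemma}

\begin{proof}
Pass to a minimal strictly unital model \cite[Sections 1--2]{book}, and represent the class of $\phi$ by a normalized cocycle. By minimality, its constant term is zero. Its linear term agrees with $\Phi$ up to an inner derivation, which we remove by adding a coboundary. So, we may assume that $\phi$ is normalized and $\phi^1 = \Phi$.

Grade the morphism spaces by the generalized eigenspaces of $\Phi$. For a fixed sequence of $k+1$ objects, the $k$-linear cochains form a finite-dimensional space, on which $\mathrm{ad}\,\Phi$ acts. The generalized kernel consists of the cochains that respect the $\Gamma$-grading, which we call homogeneous, and $\mathrm{ad}\,\Phi$ is invertible on the sum of the other generalized eigenspaces. Since $\Phi$ kills the units, the same is true for normalized cochains.

Take $k \geq 2$ and a normalized $k$-linear cochain $g$ of degree $1-k$. Conjugate both $\mu$ and $\phi$ by the formal diffeomorphism whose only components are the identity and $g$. This preserves minimality, strict unitality and normalization. It leaves $\phi^j$ unchanged for $j<k$, and adds $\pm[\Phi,g]$ to $\phi^k$. Hence, a suitable $g$ makes $\phi^k$ homogeneous. Do this for $k = 2,3,\dots$ in turn. The composition of these formal diffeomorphisms stabilizes in each length, so we may assume that all $\phi^k$ are homogeneous. The length $k$ part of the cocycle equation now reads
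\[
[\Phi,\mu^k] = -\sum_{j=2}^{k-1} [\phi^j,\mu^{k+1-j}].
\]
By induction on $k$, the right hand side is homogeneous, and therefore so is $\mu^k$. Finally, apply $r$ to the $\Gamma$-grading.
\end{proof}

In the other direction, a naive action has an infinitesimal generator, whose only component multiplies each morphism by its weight. Applying Lemma \ref{th:normal-form} to it shows that, for proper categories, naive actions can always be realized on minimal models.

\begin{lemma}\label{th:retraction}
There is an additive map $r$ from the ring of all algebraic integers to $\bZ$, with $r(1) = 1$.
\end{lemma}

\begin{proof}
Exhaust that ring by rings of integers $\bZ = O_1 \subset O_2 \subset \cdots$ of number fields. Each $O_{i+1}/O_i$ is finitely generated and torsion-free, hence free. So any additive map $O_i \rightarrow \bZ$ extends to $O_{i+1}$.
\end{proof}

\topic{Directed subcategories} Let $\scrB$ be minimal, strictly unital and proper, with objects $V^1,\dots,V^m$. Let $\scrA_N$ be the directed category associated to $N$ consecutive copies of that list. We write $X^k_a$ for the object corresponding to $V^k$ in the $a$-th copy, so that
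\begin{equation}\label{eq:copies}
\hom_{\scrA_N}(X^k_a,X^l_b) = \hom_{\scrB}(V^k,V^l) \quad \text{for } a<b.
\end{equation}
For $N \geq 2$, let $\frg_N$ be the space of those families $\Phi$ of endomorphisms of the $\hom_{\scrB}(V^k,V^l)$ which have the following property: there is an infinitesimal symmetry of $\scrA_N$ whose linear term equals $\Phi$ on \eqref{eq:copies}, for all $a<b$.

\begin{lemma}\label{th:limit}
There is an $N_1 \geq 2$ such that every element of $\frg_{N_1}$ is the linear term of an infinitesimal symmetry of $\scrB$.
\end{lemma}

\begin{proof}
The $\frg_N$ are finite-dimensional vector spaces, and restriction of cocycles shows that $\frg_{N+1} \subset \frg_N$. Choose $N_1$ so that this sequence is constant from $N_1$ on. Given $\Phi \in \frg_{N_1}$, we then have an associated cocycle $\phi_N$ on $\scrA_N$ for every $N$.

Choose a linear functional $\Lim$ on the space of all complex sequences, modulo those that are eventually zero, which takes the constant sequence $1$ to $1$. It can be applied to sequences in any finite-dimensional vector space, and commutes with linear maps. Fix $k_0,\dots,k_p$ with $p \geq 1$. For $a_0 < \cdots < a_p \leq N$, let $\phi_N(a_0,\dots,a_p)$ be the component of $\phi_N$ for the objects $X^{k_0}_{a_0},\dots,X^{k_p}_{a_p}$. By \eqref{eq:copies}, this is a $p$-linear cochain for the objects $V^{k_0},\dots,V^{k_p}$ of $\scrB$. Define
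\[
\psi^p = \Lim_{a_0}\, \Lim_{a_1} \cdots \Lim_{a_p}\, \Lim_N\; \phi_N(a_0,\dots,a_p).
\]
Each limit is taken with the variables to its left held fixed, so it makes sense. Clearly, $\psi^1 = \Phi$.

Consider the cocycle equation for $\phi_N$ on the same sequence of objects. It has finitely many terms. Each is a linear function, independent of $N$ and of the $a_i$, of one component of $\phi_N$; and the indices of that component form a subsequence of $(a_0,\dots,a_p)$. Apply the iterated limit to the equation. The limits over absent indices act as the identity, so each component of $\phi_N$ is replaced by the corresponding component of $\psi$. The result is the cocycle equation for $\psi$.
\end{proof}

\section{Fukaya categories}\label{sec:fukaya}

We will repeatedly use Poincar\'e duality in Floer cohomology. For branes of dimension $n$, the pairing
\begin{equation}\label{eq:duality}
\HF^{n-*}(L_1,L_0) \otimes \HF^*(L_0,L_1) \longrightarrow \bC, \qquad y \otimes x \longmapsto \textstyle\int_{L_0} yx = \pm \int_{L_1} xy,
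\end{equation}
is nondegenerate. We write $\Hom^*$ and $\End^*$ for morphisms on the cohomological level.

\topic{Proof of Theorem \ref{th:integrate}} If $d \in w(\bfL)$, the infinitesimal generator of the action has weight $d$ and integer eigenvalues, and dividing it by $d$ gives weight $1$. The converse in (i) follows from Lemmas \ref{th:normal-form} and \ref{th:retraction}. For the converse in (ii), the group $\Gamma$ generated by the eigenvalues is free of finite rank and contains $1$. Apply Lemma \ref{th:normal-form} to any $r$ with $r(1) > 0$.

For (iii), consider the closed-open map from $\SH^1(M)$ to the Hochschild cohomology of $\scrF(M)$; see \cite[Section 2]{seidel-solomon} and \cite[Section 4b]{pl}. Like the Floer complexes themselves, it is given by signed counts, hence is defined over $\bZ$. If a class $\beta$ maps to zero in $H^1(L;\bC)$ for all $L \in \bfL$, we can remove the constant term of its cocycle by adding a coboundary, and get an infinitesimal symmetry. The eigenvalue of that symmetry on $\HF^{\dim L}(L,L)$ does not depend on the coboundary. It is a linear function of $\beta$, defined over $\bQ$. For a quasi-dilation it equals $1$; see \cite{seidel-solomon} for dilations, and \cite[proof of Lemma 4.7]{pl} in general.

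Choose a $\bQ$-linear map $\bC \rightarrow \bQ$ fixing $1$, and apply it to the coefficients of $b \in \SH^1(M;\bQ) \otimes \bC$. The resulting rational class still maps to zero in each $H^1(L;\bC)$, and still has weight $1$. After multiplying by some $d>0$, we get the image of a class $\beta \in \SH^1(M;\bZ)$, which has weight $d$. If $d \cdot b$ is already integral, take $\beta$ to be a lift of it.

Since $H^1(L;\bZ)$ is torsion-free, the constant term of the cocycle associated to $\beta$ can be removed by an integral coboundary. Then, $\Phi$ comes from an endomorphism of the finitely generated group $\HF^*(L_0,L_1;\bZ)$, so its eigenvalues are algebraic integers. By (i), $d \in w(\bfL)$. \qed

\topic{The double cover} Take a minimal strictly unital model $\scrB$ for the category with objects $\bfV$. Let $\scrA$ be its directed subcategory, with objects $X^k$. Let $\tilde\scrA$ be the directed category for the doubled list, with objects $X^1_-,\dots,X^m_-,X^1_+,\dots,X^m_+$. It contains two copies of $\scrA$, and we write $C_\pm$ for the two resulting copies of a twisted complex $C$ over $\scrA$. We need the following facts \cite[Lemmas 4.9, 4.10, 4.12, 4.15 and Section 4d]{pl}, which are based on \cite[Section 18]{book}.
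\begin{itemize}\itemsep0.5em
\item There are cohomologically full and faithful functors $\scrF(E) \rightarrow \scrF(E_2) \rightarrow \Tw(\tilde\scrA)$.
\item The image of $\Sigma^k$ is $S^k = \Cone(X^k_- \rightarrow X^k_+)$, formed using the unit of $V^k$.
\item The image of a brane $L \subset E$ is orthogonal, in both directions, to all $X^k_-$. Its Grothendieck class is $(0,[L]) \in \bZ^m \oplus \bZ^m$.
\end{itemize}
An object with no morphisms to the $X^k_-$ lies in the subcategory generated by the $X^k_+$. Hence, the image of $L$ is of the form $C_+$, and $L \mapsto C$ gives a cohomologically full and faithful functor
\begin{equation}\label{eq:embed}
\scrF(E) \longrightarrow \Tw(\scrA).
\end{equation}

Let $\scrS \subset \Tw(\tilde\scrA)$ be the full subcategory with objects $S^k$. As in \cite{suspending},
\begin{equation}\label{eq:suspension}
\hom_{\scrS}(S^i,S^j) = \hom_{\scrA}(X^i,X^j) \oplus \hom_{\scrA}(X^i,X^j) \oplus \hom_{\scrB}(V^i,V^j)[-1].
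\end{equation}
Up to signs, the differential is the difference of the inclusions of the first two summands into the third. The diagonal map into the first two summands, with the Koszul signs required by the shift in the cone, is a strict functor $J: \scrA \rightarrow \scrS$. On twisted complexes, $J(C) = \Cone(C_- \rightarrow C_+)$. For $i<j$, the three summands in \eqref{eq:suspension} are copies of the same space, and $J$ is a quasi-isomorphism on those morphisms.

Now suppose that $d \in w(\bfS)$. Take a minimal model $\scrS'$ with a naive action of weight $d$, and a strictly unital quasi-isomorphism $\scrS \rightarrow \scrS'$. Let $\scrC \subset \scrS'$ be the directed subcategory. It inherits a naive action, and $J$ induces a quasi-isomorphism
\begin{equation}\label{eq:directed}
\scrA \stackrel{\simeq}{\longrightarrow} \scrC.
\end{equation}
Under that identification, $J$ becomes the inclusion $\scrC \subset \scrS'$, which is equivariant.

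\topic{Proof of Theorem \ref{th:lift}} If $d \in w(\bfV)$, choose $\scrB$ to carry a naive action of weight $d$. Then $\tilde\scrA$ has a naive action, and the $S^k$ are equivariant. By \eqref{eq:suspension}, $\Hom^n(S^k,S^k) \iso \HF^{n-1}(V^k,V^k)$ and $\Hom^*(S^i,S^j) \iso \HF^*(V^i,V^j)$ for $i<j$, compatibly with weights. So $d \in w(\bfS)$, and the entries of $A_q$ are as claimed.

Now assume only that $d \in w(\bfS)$. Combining \eqref{eq:embed} and \eqref{eq:directed} gives a $\bC^*$-action on $\scrF(E)$, whose weight we have to determine. Take $L$ with $\Def^0_L = 0$, so that its image $C$ can be taken to be an equivariant twisted complex over $\scrC$. Then $Y = J(C)$ is an equivariant twisted complex over $\scrS'$. There are no morphisms from $C_+$ to $C_-$ by directedness, and none from $C_-$ to $C_+$ by orthogonality. Therefore, forgetting the action,
\[
Y \iso C_-[1] \oplus C_+, \qquad \End^*(Y) \iso \End^*(C) \times \End^*(C),
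\]
and $J$ induces the diagonal map. The connected group $\bC^*$ acts trivially on the algebra $\End^0(Y) = \bC \times \bC$. In particular, the idempotent $\epsilon$ which projects to $C_+$ is invariant. It follows that $\End^n(C) \iso \epsilon\,\End^n(Y)\,\epsilon$ equivariantly.

The morphism $X^k_+ \rightarrow S^k$ has cone $X^k_-[1]$, hence induces isomorphisms
\begin{equation}\label{eq:thimble}
\Hom^*(X^k,C) \iso \HF^*(\Sigma^k,L), \qquad \Hom^*(C,X^k) \iso \HF^*(L,\Sigma^k),
\end{equation}
compatibly with composition into $\End^*(C)$. Since $C \neq 0$, these groups are nonzero for some $k$. By \eqref{eq:duality}, there are homogeneous elements $x \in \epsilon\,\Hom^*(S^k,Y)$ and $y \in \Hom^*(Y,S^k)\,\epsilon$ such that $yx$ is a nonzero element of $\End^n(S^k)$. Their weights add up to $d$. Again by \eqref{eq:duality}, $xy$ is a nonzero element of $\epsilon\,\End^n(Y)\,\epsilon$. Hence $\End^n(C)$ has weight $d$, and $d \in w(E)$.

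Let $l_q$ be the class of $C$ in the equivariant Grothendieck group of $\scrC$. That group is freely generated over $\bZ[q,q^{-1}]$ by the $X^k$, and its Euler pairing has matrix $A_q$ \cite[Section 3c]{pl}. This gives the first formula in \eqref{eq:q-formulae}, and at $q = 1$ we get $[L]$. By \eqref{eq:thimble} and \eqref{eq:duality}, composition is a perfect pairing between $\Hom^*(X^k,C)$ and $\Hom^{n-*}(C,X^k)$, with values in $\End^n(C)$. Since the latter has weight $d$, we get $l_q^*A_q = (-1)^n q^d\, l_q^* A_q^*$. Applying $*$ yields the second formula. \qed

\topic{Proof of Theorem \ref{th:converse}} Take $N_1$ as in Lemma \ref{th:limit}. Apply the constructions above to the fibration $E_{N_1}$, so that $\scrA = \scrA_{N_1}$, and let $\bfS'$ be the collection of matching spheres in its double cover. For $N \geq N_0 = 2N_1$, restricting $E_N$ to a smaller disc gives that double cover, up to deformation. So, $\bfS'$ can be considered as lying in $E_N$, with the same $A_\infty$-category. By \eqref{eq:restrict}, $w(E_N) \subset w(\bfS')$. By Theorem \ref{th:integrate}(iii), a quasi-dilation on $E_N$ makes $w(\bfS')$ nonempty. It therefore suffices to prove that $w(\bfS') \subset w(\bfV)$.

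Take $d \in w(\bfS')$. Since \eqref{eq:directed} is a quasi-isomorphism between minimal categories, it is an isomorphism, and the generator of the action on $\scrC$ gives an infinitesimal symmetry of $\scrA_{N_1}$. Each space $\hom^0(X^k_a,X^k_{a+1})$ is spanned by the unit of $V^k$. After shifting the weights of the objects, we may assume that all these morphisms have weight zero. Composition with them identifies the spaces \eqref{eq:copies}, for different pairs $a<b$, compatibly with weights. Hence, the weights define an element $\Phi \in \frg_{N_1}$ with integer eigenvalues. By Lemma \ref{th:limit}, this comes from an infinitesimal symmetry of $\scrB$. In view of Theorem \ref{th:integrate}(i), it remains to show that $\Phi$ acts by $d$ on $\HF^{n-1}(V^k,V^k)$.

Fix $k$, and put $S = J(X^k_1)$, $S' = J(X^k_2)$. Then $\Hom^*(S,S') \iso \HF^*(V^k,V^k)$ has one generator each in degrees $0$ and $n-1$, with weights given by $\Phi$. By \eqref{eq:duality}, $\Hom^1(S',S)$ is one-dimensional, and the desired statement is equivalent to saying that it has weight zero. Let $Z$ be the cone of the invariant degree zero generator, so that we have an equivariant exact triangle
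\[
S \longrightarrow S' \stackrel{\iota}{\longrightarrow} Z \stackrel{\pi}{\longrightarrow} S[1].
\]
Consider the equivariant map
\begin{equation}\label{eq:beta}
\End^0(Z) \longrightarrow \Hom^1(S',S), \qquad f \longmapsto \pi f \iota.
\end{equation}
Its kernel consists of the scalars. Indeed, if $\pi f \iota = 0$, then $f\iota = c\iota$ for some $c \in \End^0(S') = \bC$, and $f-c$ factors through $\pi$. But $\Hom^{-1}(S,Z) = 0$, because $\Hom^{-1}(S,S') = 0$ and $\End^0(S) \rightarrow \Hom^0(S,S')$ is injective.

Next, we claim that $Z$ is decomposable. Write $U_1,U_2,U_3,U_4$ for the objects $X^k_{1,-}$, $X^k_{2,-}$, $X^k_{1,+}$, $X^k_{2,+}$ of $\tilde\scrA$. These occur in that order, and all correspond to $V^k$. Then $Z$ is the total complex
\[
U_1 \longrightarrow U_2 \oplus U_3 \longrightarrow U_4,
\]
where all four components are $\pm$ the unit of $V^k$. That unit also gives a morphism $U_2 \rightarrow U_3$, and hence a triangular change of basis of $U_2 \oplus U_3$, which cancels the components $U_1 \rightarrow U_3$ and $U_2 \rightarrow U_4$. Therefore,
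\[
Z \iso \Cone(U_1 \rightarrow U_2)[1] \oplus \Cone(U_3 \rightarrow U_4),
\]
and both summands are nonzero by directedness. It follows that $\End^0(Z) \iso \bC \times \bC$ and that \eqref{eq:beta} is onto. Since $\bC^*$ acts trivially on that algebra, $\Hom^1(S',S)$ has weight zero. \qed

\section{Curves on surfaces}\label{sec:surfaces}

\topic{Disjoint curves} From now on, $F$ is a surface. Exact closed curves are homologically nontrivial. For two non-isotopic ones, the dimension of Floer cohomology is the geometric intersection number \cite{dsrs}. Two isotopic ones are Hamiltonian isotopic in the completion of $F$; if both carry the bounding Spin structure, they are therefore isomorphic objects up to a shift.

Suppose that all the geometric intersection numbers in $\bfV$ vanish. Up to shifts and repetitions, the category with objects $\bfV$ is then a union of mutually orthogonal copies of $H^*(S^1;\bC)$. That algebra is intrinsically formal, and we can give its generator any weight $d$. This proves the first half of Theorem \ref{th:surfaces}.

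For the second half, it is enough to consider two curves $V,W$ with positive geometric intersection number. The idea is that an action would rescale a formal coordinate $s$ on the space of rank one local systems on $V$. The presence of $W$ forces $s$ to be the logarithm of the holonomy, and also forces it to be algebraic.

\topic{Local systems} Let $\scrD$ be the triangulated category generated by $V$ and $W$. Put $\Lambda = \bC[z,z^{-1}]$ and $t = z-1$. A finite-dimensional $\Lambda$-module $T$, on which $t$ is nilpotent, defines a local system on $V$. We write $V_T$ for $V$ with that local system, and allow $T$ to be graded by using shifts. Short exact sequences of modules give exact triangles, so $V_T$ belongs to $\scrD$.

Let $\rho(X) = \CF^*(V,X;\Lambda)[1]$ be the shifted Floer complex with coefficients in the universal local system on $V$. This means that polygons are counted with a power of $z$, which records how their boundary winds around $V$. We get an exact functor $\rho: \scrD \rightarrow D^b(\Lambda)$.

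\begin{lemma}\label{th:rho}
(i) $\rho(V_T) \iso T$, naturally in $T$, and $\rho$ is bijective on $\Hom^*(V_T,X)$ for all $X$.

(ii) $P = \rho(W)$ is a nonzero graded free $\Lambda$-module of finite rank.

(iii) $\rho$ is bijective on $\Hom^*(W,V_T)$.
\end{lemma}

\begin{proof}
(i) The Morse complex of the circle identifies $\rho(V_T)$ with the standard two-term resolution of $T$ (this fixes the choice between $z$ and $z^{-1}$ in the definition of $\rho$). Setting $z = 1$ in the twisted Floer complex, we get an isomorphism
\[
\Hom^*(V,X) \iso H^*(\rho(X)[-1] \otimes_\Lambda \bC) \iso \Hom^*_\Lambda(\bC,\rho(X)),
\]
natural in $X$. By the Yoneda lemma, it agrees up to a nonzero scalar with the map induced by $\rho$. This deals with $T = \bC$, and the general case follows by induction on $\dim T$.

(ii) The Floer complex splits according to the components of the space of paths from $V$ to $W$. The fundamental group of such a component is the intersection of $\pi_1(V)$ with a conjugate of $\pi_1(W)$, inside the free group $\pi_1(F)$. That intersection is trivial, since essential simple closed curves are not proper powers, and $V,W$ are not isotopic. Hence the local coefficients can be trivialized, and $\rho(W) \iso \HF^{*+1}(V,W) \otimes \Lambda$.

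(iii) Poincar\'e duality \eqref{eq:duality} holds with local systems, if one takes the trace before integrating. Given a nonzero $x: W \rightarrow V_T$, there is therefore a $y: V_T \rightarrow W$ with $xy \neq 0$. By (i), $\rho(xy) \neq 0$, so $\rho(x) \neq 0$. Moreover, by duality, (i) and (ii), both spaces of morphisms have dimension $\dim T \cdot \mathrm{rank}\, P$.
\end{proof}

Let $\scrO = \bC[[t]]$. Fix a degree $j$ with $P^j \neq 0$, and let $p$ be the projection of $P$ to that summand. For $\ell \geq 1$, put $Q = t^{-\ell}P/P$. By Lemma \ref{th:rho}, the extension $0 \rightarrow P \rightarrow t^{-\ell}P \rightarrow Q \rightarrow 0$ determines a morphism $\eta: V_Q \rightarrow W[1]$. Similarly, for $g \in t^{-\ell}\scrO$, the map $gp: P \rightarrow Q$ determines a morphism $x_g: W \rightarrow V_Q$.

\begin{lemma}\label{th:residue}
$\eta\, x_g \in \HF^1(W,W)$ vanishes if and only if $\res_{z=1}(g\, dz/z) = 0$.
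\end{lemma}

\begin{proof}
Only the summand $T = Q^j$ is relevant. By the symmetry in \eqref{eq:duality},
\[
\textstyle \int_W \eta\, x_g = \pm \int_V \mathrm{tr}(x_g\, \eta), \qquad x_g\, \eta \in H^1(V;\End_{\bC}(T)) = \Ext^1_\Lambda(T,T).
\]
A basis of $P^j$ splits the right hand side into $\mathrm{rank}\, P^j$ equal terms, so it is enough to compute for $P^j = \Lambda$. Use $t^{-1},\dots,t^{-\ell}$ to define a $\bC$-linear section $\sigma: T \rightarrow t^{-\ell}\Lambda$. The extension class is the cocycle whose value on the generator of $\pi_1(V)$ is $z\sigma z^{-1} - \sigma$, which is the map $u \mapsto \res_{z=1}(u\, dz/z) \in \Lambda$. Composing it with $g: \Lambda \rightarrow T$ gives the endomorphism $u \mapsto \res_{z=1}(u\, dz/z)\, g$, whose trace is $\res_{z=1}(g\, dz/z)$.
\end{proof}

\topic{The obstruction} The following statement completes the proof of Theorem \ref{th:surfaces}.

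\begin{proposition}
$w(V,W) = \emptyset$.
\end{proposition}

\begin{proof}
Suppose that $d \in w(V,W)$, and identify $\scrD$ with the category of twisted complexes over a minimal model with a naive action of weight $d$.

We first transfer the action to the completions of $\Lambda$ and $P$. Write $V_\ell$ for $V_T$ with $T = t^{-\ell}\Lambda/\Lambda$. Then $V_{\ell+1}$ is the extension of $V$ by $V_\ell$ associated to a nonzero element of the one-dimensional space $\Hom^1(V,V_\ell)$. That element is necessarily homogeneous. By induction, the $V_\ell$ can be made equivariant, so that the inclusions $V_\ell \rightarrow V_{\ell+1}$ are invariant. Hence, $\bC^*$ acts by algebra automorphisms on
\[
\varprojlim\, \End^0(V_\ell) = \scrO.
\]
The two copies of $V$ in $V_2$ are joined by the generator of $\HF^1(V,V)$, so their weights differ by $d$. The endomorphism $t$ maps one copy to the other, so $t\scrO/t^2\scrO$ has weight $\pm d$. Taking the component of $t$ of that weight, we get an $s$ with $\scrO = \bC[[s]]$, on which $q \in \bC^*$ acts by $s \mapsto q^{\pm d}s$.

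If $X$ is equivariant and $\rho(X)$ is free, Lemma \ref{th:rho}(i) gives
\begin{equation}\label{eq:completion}
\varprojlim\, \Hom^{*+1}(V_\ell,X) = \rho(X) \otimes_\Lambda \scrO.
\end{equation}
This space therefore carries an action which preserves degrees, is compatible with that on $\scrO$, and is natural in $X$. In particular, $\bC^*$ acts on $\hat{P} = P \otimes_\Lambda \scrO$. It then acts by conjugation on the degree zero endomorphisms of $\hat{P}[t^{-1}]$, fixing $p$.

Next, we produce endomorphisms with poles. Let $W_\ell$ be the result of applying the algebraic twist $X \mapsto \Cone(\Hom^*(V,X) \otimes V \rightarrow X)$ to $W$, $\ell$ times. It is equivariant, and comes with an invariant morphism $\kappa: W \rightarrow W_\ell$. By Lemma \ref{th:rho}(i), each twist replaces a free module by its universal extension by copies of $\bC$, which means that it multiplies it by $t^{-1}$. So $\rho(\kappa)$ is the inclusion $P \subset t^{-\ell}P$. The cone of $\kappa$ is built from copies of $V$, and on such objects $\rho$ is full and faithful. Hence, we have an exact triangle
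\begin{equation}\label{eq:triangle}
W \stackrel{\kappa}{\longrightarrow} W_\ell \longrightarrow V_Q \stackrel{\eta}{\longrightarrow} W[1].
\end{equation}
Let $R_\ell \subset t^{-\ell}\End^0_\Lambda(P)$ be the image of $\Hom^0(W,W_\ell)$ under $\rho$. By the naturality of \eqref{eq:completion}, it is a finite-dimensional subrepresentation of $\End^0_{\scrO}(\hat{P})[t^{-1}]$. By \eqref{eq:triangle}, $x_g$ lifts to $W_\ell$ if and only if $\eta\, x_g = 0$. Using Lemmas \ref{th:rho}(iii) and \ref{th:residue}, we conclude that for $g \in t^{-\ell}\scrO$,
\begin{equation}\label{eq:hyperplane}
gp \in R_\ell + \End^0_{\scrO}(\hat{P}) \quad \Longleftrightarrow \quad \res_{z=1}(g\, dz/z) = 0.
\end{equation}

The condition on the left is $\bC^*$-invariant. Therefore, that on the right defines an invariant hyperplane in $t^{-\ell}\scrO/\scrO$. This space has a basis $s^{-1},\dots,s^{-\ell}$ of distinct weights, and the hyperplane does not contain $s^{-1}$, so it must be spanned by $s^{-2},\dots,s^{-\ell}$. Since $\ell$ is arbitrary, $dz/z$ is a constant multiple of $ds$. After rescaling,
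\[
s = \log z.
\]

Finally, consider the equivariant map $R_2 \rightarrow \bC((s))$, $a \mapsto \mathrm{tr}(a|P^j)$. Its image is a finite-dimensional subrepresentation, hence is spanned by powers of $s$. By \eqref{eq:hyperplane} with $g = s^{-2}$, the image contains an element with a double pole, so it contains $s^{-2}$. On the other hand, it consists of rational functions of $z$. This is a contradiction, since $(\log z)^{-2}$ is not rational.
\end{proof}

\topic{Proof of Corollary \ref{th:counterexample}} Remove two small discs from a cylinder, and call the result $F$. Equip it with a Liouville structure, and with the trivialization of the canonical bundle inherited from the translation-invariant one on the cylinder. Let $V$ be a curve going once around the cylinder, passing above the first disc and below the second. Let $W$ do the opposite. Both curves have zero Maslov class. They are homologically nontrivial, so after enlarging $F$ by a collar, we can take them to be exact. They divide the four boundary circles into pairs in different ways, hence have positive geometric intersection number. Let $E$ be the Lefschetz fibration with vanishing cycles $(V,W)$. Because these are graded, the trivialization of the canonical bundle extends to $E$. By Theorems \ref{th:converse} and \ref{th:surfaces}, $w(E_N) = \emptyset$ for large $N$.

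It remains to construct a dilating action on $\scrF(F)$. Present $F$ as a simple branched cover of the disc, which is a Lefschetz fibration with finite fibre. Its thimbles are arcs, and form a full exceptional collection in the associated partially wrapped Fukaya category \cite{gps}. This gives a directed category $\scrC$ and a cohomologically full and faithful functor $\scrF(F) \rightarrow \Tw(\scrC)$.

Take $\alpha \in H^1(F;\bZ)$ with values $(1,1,1,-3)$ on the boundary circles, and represent it by an integral cocycle vanishing on the arcs. Evaluating that cocycle on the chords between arcs defines a naive action on $\scrC$. The action of $q \in \bC^*$ takes the module associated to a brane $L$ to that associated to $L$ with the rank one local system $q^{\pm\alpha}$. Differentiating at $q = 1$ gives $\Def^0_L = \pm\alpha|L$. Any exact curve bounds a proper nonempty subset of the boundary circles, and no such subset has total $\alpha$-value zero. Hence $\Def^0_L \neq 0$ for every brane, and the action satisfies the dilating condition \cite[Definition 4.3]{pl} vacuously. \qed

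\end{document}
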